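\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\risk}[1]{\E\|\widehat\mu^{(#1)}-\mu\|^2}

\title{Optimal oracle inequalities for smoothed residual stopping\\ with an arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
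\maketitle

\begin{abstract}
We determine, up to absolute constants, which oracle inequalities for truncated SVD estimation can be attained by stopping on smoothed residuals. No decay condition on the singular values is needed. For a prescribed smoother, an explicit family of rules attains every inequality that any stopping time can attain. Under polynomial decay of order $p$, this extends the oracle inequality of Stankewitz from $\alpha p<1/2$ to $\alpha p\le1/2$, with a constant independent of the smoothing index $\alpha$. Neither the range nor the order of the remainder can be improved. We also solve the problem in which $k$ smoothers may be chosen freely. For singular values $\exp(-i^\gamma)$, one residual gives a dimension-free oracle inequality if $\gamma\le1/3$, and no fixed number of residuals does if $\gamma>1/3$, although nonsequential selection succeeds up to $\gamma=1/2$.
\end{abstract}

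\section{Introduction}

\subsection{Preliminaries on early stopping}

An iterative estimator is regularised by the number of its iterations. Model selection chooses this number after the whole path has been computed. An early stopping rule has to choose it on the way, from the iterates already available and a few summaries of the data. We ask how much statistical accuracy this restriction costs.

Three lines of work are relevant. The first concerns selection with access to all estimators. For spectral cut-off, Golubev \cite{G04,G10} and Cavalier and Golubev \cite{CG} construct penalties which account for rare but expensive overshoots. The oracle inequality in \cite{G10} holds for every spectrum and is the natural benchmark for a sequential method.

The second concerns the discrepancy principle. Blanchard, Hoffmann and Rei\ss\ \cite{BHR} analyse it for truncated SVD in dimension $D$. They obtain adaptation when the oracle index is at least of order $\sqrt D$, and prove corresponding lower bounds for all rules which observe the unsmoothed residual. Other regularisation methods are treated in \cite{BHRb,HR}. Jahn \cite{J} proves oracle inequalities in probability for a modified principle, which maximises over discretisation levels and is therefore not a stopping time in the sense used here.

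The third line smooths the residual to reduce its fluctuations; see Blanchard and Math\'e \cite{BM}. Stankewitz \cite{S} proves an oracle inequality for smoothing by powers of the operator. For kernel regression, smoothed rules are studied by Celisse and Wahl \cite{CW} and Averyanov and Celisse \cite{AC}. Recently, Nguyen and M\"ucke \cite{NM} obtained adaptive rates by monitoring a growing number of smoothed residuals. The present paper continues \cite{S}, which to our knowledge contains the best oracle inequality for smoothed residual stopping of the truncated SVD.

\subsection{Model and problem formulation}

In the singular basis of an injective matrix $A$, the inverse problem $Y=A\mu+\delta\dot W$ reads
\[
Y_i=\lambda_i\mu_i+\delta\eps_i,\qquad i=1,\dots,D.
\]
Here $\lambda_1\ge\dots\ge\lambda_D>0$, the noise level $\delta>0$ is known and the $\eps_i$ are independent standard Gaussian variables. The estimator $\widehat\mu^{(m)}_i=\one\{i\le m\}Y_i/\lambda_i$ has risk $B_m^2+V_m$, where
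\[
B_m^2=B_m^2(\mu):=\sum_{i>m}\mu_i^2,\qquad V_m:=\delta^2\sum_{i\le m}\lambda_i^{-2}.
\]
For weights $w_i\ge0$, the \emph{smoothed residual} is $R^2_{m,w}:=\sum_{i>m}w_iY_i^2$. If $w_i=\phi(\lambda_i^2)^2$, it equals $\|\phi(AA^\top)(Y-A\widehat\mu^{(m)})\|^2$. All weights are of this form when the singular values are distinct. For $w_i=\lambda_i^{2\alpha}$ we write $R^2_{m,\alpha}$.

The analysis in \cite{S} assumes polynomial spectral decay,
\begin{equation}\label{PSD}
C_A^{-1}i^{-p}\le\lambda_i\le C_Ai^{-p},\qquad i=1,\dots,D,
\end{equation}
and considers $\tau_\alpha:=\min\{m:R^2_{m,\alpha}\le\kappa\}$ for a critical value with
\begin{equation}\label{oldkappa}
\Big|\kappa-\delta^2\sum_{i\le D}\lambda_i^{2\alpha}\Big|\le C_\kappa s_D\delta^2,\qquad s_D^2:=2\sum_{i\le D}\lambda_i^{4\alpha}.
\end{equation}
Its main theorem is equivalent to the statement that, for $\alpha p<1/2$,
\begin{equation}\label{old}
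\risk{\tau_\alpha}\le C_{\alpha,A,\kappa}\Big(\min_n(B_n^2+V_n)+s_D^{(2p+1)/(1-2\alpha p)}\delta^2\Big).
\end{equation}
It is also shown there that the constant diverges as $\alpha p\uparrow1/2$ and that $\tau_\alpha$ loses the optimal rate for $\alpha p\ge1/2$.

These lower bounds concern one particular rule. They leave open whether the same residual could be used more efficiently, what happens without \eqref{PSD}, and whether some choice of smoothers always matches nonsequential selection. We answer all three questions by matching upper and lower bounds.

Section \ref{sec2} introduces the rules and states the results. The upper bounds are derived in Section \ref{sec3} and the lower bounds in Section \ref{sec4}. Section \ref{sec5} applies them to the choice of the smoother. Three auxiliary lemmas are proved in the appendix.

\section{Framework for the analysis and main results}\label{sec2}

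\subsection{Structural assumptions}

We use the normalised quantities
\[
\sigma_i:=\delta/\lambda_i,\qquad\theta_i:=\mu_i/\sigma_i,\qquad X_i:=Y_i/\delta=\theta_i+\eps_i,\qquad S_m:=\sum_{i\le m}\sigma_i^2\eps_i^2,
\]
so that $\|\widehat\mu^{(m)}-\mu\|^2=B_m^2+S_m$. Empty sums and maxima are zero. The letter $C$ denotes absolute constants, which may change from line to line.

\begin{defi}
Fix $W_1,\dots,W_D\in\R^k$. A \emph{$k$-residual rule} with these weights is a stopping time $\tau\in\{0,\dots,D\}$ of the filtration
\[
\mathcal G_m:=\sigma\Big(\xi,\,Y_1,\dots,Y_m,\,\sum_{i>m}W_iY_i^2\Big),
\]
where $\xi$ is an independent randomisation. An \emph{$\infty$-residual rule} is any index which is a measurable function of $(\xi,Y)$.
\end{defi}

For $k=1$ and $W_i=1$, this is the residual filtration of \cite{BHR}, up to randomisation. The weights and the rule may depend on $\delta$ and on the entire spectrum.

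Let $K\ge1$, and let $\psi$ be a \emph{penalty}, that is, a sequence $0<\psi_0\le\dots\le\psi_D$. We say that $\tau$ satisfies the oracle inequality $\OI(K,\psi)$ if
\begin{equation}\label{OI}
\risk\tau\le\min_{0\le n\le D}\big(KB_n^2(\mu)+\psi_n\big)\qquad\text{for all }\mu\in\R^D.
\end{equation}
Monotonicity is no restriction, since replacing $\psi_n$ by $\min_{j\ge n}\psi_j$ leaves the right-hand side unchanged. Inequality \eqref{old} is of this form.

For a single prescribed smoother, we assume only that
\begin{equation}\label{mono}
w_i>0\quad\text{and}\quad g_i:=\sigma_i^2/w_i\ \text{ is nondecreasing in }i.
\end{equation}
This holds for all positive nonincreasing weights, in particular for $\lambda_i^{2\alpha}$ with any $\alpha\ge0$.

\subsection{Smoothed residual stopping as sequential testing}

Before step $m$ is taken, the statistic
\[
T_m:=\delta^{-2}R^2_{m-1,w}-\sum_{i\ge m}w_i=\sum_{i\ge m}w_i(X_i^2-1)
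\]
is available. Its mean is $\sum_{i\ge m}\mu_i^2/g_i$, so it tests whether enough signal remains to justify the step. Suppose that we accept a risk of order $\rho>0$ for the zero signal. Steps with $V_m\le\rho$ need no test, whereas later ones need a level of at most about $\rho/V_m$. We therefore set
\[
m_\rho:=\max\{m\le D:V_m\le\rho\},\qquad L_m:=1+\log(V_m/\rho)\quad(m>m_\rho).
\]
With $v_m^2:=\sum_{i\ge m}w_i^2$ and $\bar w_m:=\max_{i\ge m}w_i$, define
\begin{align}
\kappa_m&:=\frac{2V_m}{Kg_m}+6v_m\sqrt{L_m}+16\bar w_mL_m,\label{kappa}\\
\tau_{K,\rho}&:=\min\{m\ge m_\rho:\ m=D\text{ or }T_{m+1}\le\kappa_{m+1}\}.\label{rule}
\end{align}
The first term of $\kappa_m$ accounts for signal that is too small to be worth the variance $V_m$. The other two bound a quantile of the noise. Letting the level decrease with the variance is an idea from risk hull penalties \cite{CG,G10}, and a deterministic starting index is used in \cite{BHR}.

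\subsection{Main results}

The first theorem describes all oracle inequalities attainable from a given residual in terms of the penalties
\[
\psi_n^*(K,\rho):=\rho+V_n+g_n\max_{m_\rho<m\le n}\kappa_m,
\]
where the last term is zero for $n\le m_\rho$.

\begin{thm}[Optimal oracle inequality]\label{thmA}
There are absolute constants $C_0,C$ such that, for every spectrum, all weights satisfying \eqref{mono} and all $K\ge1$:
\begin{enumerate}
\item For every $\rho>0$, the rule $\tau_{K,\rho}$ satisfies $\OI(K+1,3\psi^*(K,\rho))$.
\item If any $1$-residual rule with weights $w$ satisfies $\OI(K,\psi)$, then $\psi^*_n(K,C_0\psi_0)\le C\psi_n$ for all $n$.
\end{enumerate}
\end{thm}

Thus, whatever inequality a stopping time satisfies, one of the rules \eqref{rule} satisfies it as well, up to an absolute factor. To compare with \eqref{old}, let
\[
t_D:=\min\Big\{t\in\{1,\dots,D\}:\sum_{i=t}^D(t/i)^{4\alpha p}\le t^2\Big\}\quad\text{if }\alpha p\le1/2,
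\]
and $t_D:=D$ otherwise. Comparison with an integral gives, for fixed $\alpha p$, the orders
\begin{equation}\label{tD}
t_D\sim\begin{cases}D^{(1-4\alpha p)/(2-4\alpha p)},&\alpha p<1/4,\\ \log(eD),&\alpha p=1/4,\\ 1,&1/4<\alpha p\le1/2,\\ D,&\alpha p>1/2.\end{cases}
\end{equation}

\begin{cor}[All smoothing indices]\label{corA}
Assume \eqref{PSD} with $p>0$, and let $\alpha\ge0$.
\begin{enumerate}
\item The rule \eqref{rule} with $w_i=\lambda_i^{2\alpha}$, $K=1$ and $\rho=V_{t_D}$ satisfies
\[
\risk\tau\le C_{p,C_A}\Big(\min_n(B_n^2+V_n)+t_D^{2p+1}\delta^2\Big)\qquad\text{for all }\mu\in\R^D,
\]
with a constant that does not depend on $\alpha$.
\item If a $1$-residual rule with these weights has risk at most $K\min_n(B_n^2+V_n)+\Delta$ for all $\mu$, where $\Delta>0$, then $\Delta\ge c\,t_D^{2p+1}\delta^2$ with $c=c(K,\alpha,p,C_A)>0$.
\end{enumerate}
\end{cor}

Part (i) includes the endpoint $\alpha p=1/2$ and removes the divergence of the constant in \eqref{old}. By (ii), the order of the remainder is optimal among all stopping times. For $\alpha p>1/2$, it cannot be smaller than for the trivial rule $\tau=D$.

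Next, we allow the smoothers to be chosen. For a penalty $\psi$, put $a_i:=\sigma_i^2/\psi_i$ and
\begin{equation}\label{Gamma}
\Gamma_k(\psi,\rho):=\max_{m>m_\rho}\max\Big\{\frac{V_m}{\psi_m},\ L_ma_m,\ \Big(\frac{L_m}k\sum_{i\ge m}a_i^2\Big)^{1/2}\Big\},
\end{equation}
where the third entry is zero for $k=\infty$. Note that $\Gamma_k(c\psi,\rho)=\Gamma_k(\psi,\rho)/c$.

\begin{thm}[Optimal smoothers]\label{thmB}
There are absolute constants $C_0,C$ such that, for every spectrum, every penalty $\psi$ and every $k\in\{1,2,\dots\}\cup\{\infty\}$:
\begin{enumerate}
\item If $\Gamma_k(\psi,\rho)\le1$, an explicit $k$-residual rule with nonnegative weights satisfies $\OI(2,211\psi+2\rho)$.
\item If any $k$-residual rule, with any weights, satisfies $\OI(K,\psi)$ for some $K$, then $\Gamma_k(\psi,C_0\psi_0)\le C$.
\end{enumerate}
\end{thm}

The first two entries of \eqref{Gamma} constrain every selection method. They correspond to the logarithmic price of adaptation known from \cite{G04,G10}. The third entry is the price of stopping early with $k$ residuals.

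For an infinite sequence $\lambda_1\ge\lambda_2\ge\dots>0$, let $K_k(D)$ be the infimum of all $K\ge1$ for which some $k$-residual rule in dimension $D$ satisfies
\[
\risk\tau\le K\min_{1\le n\le D}(B_n^2+V_n)\qquad\text{for all }\mu\in\R^D.
\]
Further, put $d_i:=V_i/\sigma_i^2=\sum_{j\le i}\lambda_i^2/\lambda_j^2$ and $\ell_m:=\log(eV_m/V_1)$.

\begin{cor}[Dimension-free adaptation]\label{corB}
\leavevmode
\begin{enumerate}
\item For each finite $k$, we have $\sup_DK_k(D)<\infty$ if and only if
\begin{equation}\label{crit}
\sup_{m\ge1}\ \ell_m\sum_{i=m}^\infty d_i^{-2}<\infty.
\end{equation}
\item For $\lambda_i=\exp(-i^\gamma)$ with $0<\gamma\le1$, and all $D$ and $k\le\infty$,
\[
K_k(D)\sim1+D^{2\gamma-1}+k^{-1/2}D^{(3\gamma-1)/2},
\]
up to factors depending only on $\gamma$.
\end{enumerate}
\end{cor}

For $1/3<\gamma\le1/2$, nonsequential selection therefore attains the oracle risk up to a constant, while an early stopping rule needs on the order of $D^{3\gamma-1}$ residuals to do so.

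\section{Derivation of the upper bounds}\label{sec3}

\subsection{Deviation bounds}

The following estimates rest on the exponential moment computation of \cite{LM}. They are proved in Appendix \ref{app1}.

\begin{lem}\label{dev}
Let $b_m,\dots,b_D\in[0,\bar b]$ satisfy $\sum_ib_i^2\le v^2$, where $\bar b,v>0$. For $x>0$,
\begin{equation}\label{up}
\PP\Big\{\sum_{i\ge m}b_i(X_i^2-1)>2\sum_{i\ge m}b_i\theta_i^2+6v\sqrt x+16\bar bx\Big\}\le e^{-4x}.
\end{equation}
Moreover, there is a random variable $M\ge0$ with $\E M\le5v/2$ such that
\begin{equation}\label{down}
\sum_{i\ge j}b_i\theta_i^2\le2\sum_{i\ge j}b_i(X_i^2-1)+2M\qquad\text{for all }j\ge m.
\end{equation}
\end{lem}

Through the residuals, a rule depends on all noise variables. We therefore bound its stochastic error without optional stopping.

\begin{lem}\label{stoch}
Let $\bar V\ge\rho$. If $\PP\{\tau\ge m\}\le3e^{-4L_m}$ whenever $V_m>\bar V$, then $\E S_\tau\le\bar V+\rho$.
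\end{lem}

\begin{proof}
We have $\sum_{m>m_\rho}\sigma_m^2/V_m^2\le2/\rho$. Indeed, the first summand is at most $1/\rho$ and each later one is at most $V_{m-1}^{-1}-V_m^{-1}$. Since $\E\eps_m^4=3$, Cauchy--Schwarz gives
\[
\E S_\tau=\sum_m\sigma_m^2\E\big(\eps_m^2\one\{\tau\ge m\}\big)\le\bar V+3e^{-2}\rho^2\sum_{m>m_\rho}\frac{\sigma_m^2}{V_m^2}\le\bar V+\rho.\qedhere
\]
\end{proof}

\subsection{One prescribed residual}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
Fix $\mu$ and $n$, and write $\tau=\tau_{K,\rho}$. Put $\bar V:=\max(\rho,V_n,KB_n^2)$. If $V_m>\bar V$, then $m>\max(n,m_\rho)$ and, by \eqref{mono},
\[
\sum_{i\ge m}w_i\theta_i^2=\sum_{i\ge m}\frac{\mu_i^2}{g_i}\le\frac{B_n^2}{g_m}\le\frac{V_m}{Kg_m}.
\]
Hence \eqref{up} yields $\PP\{\tau\ge m\}\le\PP\{T_m>\kappa_m\}\le e^{-4L_m}$. By Lemma \ref{stoch},
\[
\E S_\tau\le2\rho+V_n+KB_n^2.
\]
If $\tau\ge n$, which is always the case for $n\le m_\rho$, then $B_\tau^2\le B_n^2$. On $\{\tau<n\}$, inequality \eqref{down} for the weights $(w_i)_{i>m_\rho}$ gives
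\[
B_\tau^2-B_n^2\le g_n\sum_{i>\tau}w_i\theta_i^2\le2g_n(\kappa_{\tau+1}+M).
\]
As $2\E M\le5v_{m_\rho+1}\le\kappa_{m_\rho+1}$, we obtain $\E B_\tau^2\le B_n^2+3g_n\max_{m_\rho<m\le n}\kappa_m$. Adding the two bounds proves the claim.
\end{proof}

\begin{rem}[Larger critical values]\label{larger}
The proof applies to any deterministic critical values $\tilde\kappa_m\ge\kappa_m$, if $\kappa_m$ is replaced by $\tilde\kappa_m$ in $\psi^*$. Upper bounds for $v_m$, $\bar w_m$ and $\sum_iw_i$ therefore suffice to run the rule.
\end{rem}

\subsection{Several residuals}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
We may assume $k<\infty$, because $\Gamma_\infty\le1$ implies $\Gamma_k\le1$ for large $k$. We may also assume $m_\rho<D$, since otherwise $\tau=D$ has risk at most $\rho$.

\emph{The rule.} Let $n_1:=m_\rho+1$. As long as $n_j\le D$, let $n_{j+1}$ be the first $i$ with $V_i>e\psi_{n_j}$, or $D+1$ if there is none. Because $V_i\le\psi_i$ for $i>m_\rho$, the blocks $J_j:=\{n_j,\dots,n_{j+1}-1\}$ are nonempty, and
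\begin{equation}\label{blocks}
\sum_{i\in J_j}a_i\le e,\qquad \psi_{n_{j+1}}\ge V_{n_{j+1}}>e\psi_{n_j}\ge eV_{n_j}\quad\text{if }n_{j+1}\le D.
\end{equation}
Distribute the blocks among classes $I_1,\dots,I_k$, proceeding from the last block to the first. Each block goes to a class whose current sum of the $a_i^2$ is smallest. For $m\in I_l$, we then have
\begin{equation}\label{load}
\max_{i\ge m}a_i\le\frac1{L_m},\qquad\sum_{i\in I_l,\,i\ge m}a_i^2\le\frac e{L_m}+\frac1k\sum_{i\ge m}a_i^2\le\frac4{L_m}.
\end{equation}
Here $e/L_m$ bounds the contribution of the block containing $m$. The other term bounds the sum that $I_l$ had when this block was assigned, which was at most the average over all classes. The $l$-th residual has weights $a_i\one\{i\in I_l\}$, and
\[
\tau:=\min\Big\{m\ge m_\rho:\sum_{i\in I_l,\,i>m}a_i(X_i^2-1)\le30\text{ for all }l\le k\Big\}.
\]

\emph{Stochastic error.} Fix $\mu$ and $n$, and let $V_m>\bar V:=\max(\rho,V_n,B_n^2)$. Then $\sum_{i\ge m}a_i\theta_i^2\le B_n^2/\psi_m\le1$. For each class meeting $\{m,\dots,D\}$, let $m_l$ be its first element in that set. By \eqref{up} and \eqref{load}, its statistic at time $m-1$ exceeds $2+12+16=30$ with probability at most $\exp(-4L_{m_l})$. One of the $m_l$ equals $m$, and the others are distinct starting points $n_j>m$. Since $L_{n_{j+1}}\ge L_{n_j}+1$,
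\[
\PP\{\tau\ge m\}\le e^{-4L_m}\Big(1+\sum_{j\ge0}e^{-4j}\Big)\le3e^{-4L_m}.
\]
Lemma \ref{stoch} and $V_n\le\max(\rho,\psi_n)$ give $\E S_\tau\le2\rho+\psi_n+B_n^2$.

\emph{Bias.} Let $M_l$ be the variable from \eqref{down} for the class $I_l$. By \eqref{load}, $\E M_l\le5$. For a block $J_j\subset I_l$,
\[
\sum_{i\in J_j,\ \tau<i\le n}\mu_i^2\le\psi_{n\wedge n_{j+1}}\sum_{i\in I_l,\,i>\tau}a_i\theta_i^2\le2\psi_{n\wedge n_{j+1}}(30+M_l).
\]
By \eqref{blocks}, $\sum_{j:\,n_j\le n}\psi_{n\wedge n_{j+1}}\le3\psi_n$. Therefore $\E B_\tau^2\le B_n^2+210\psi_n$, which completes the proof.
\end{proof}

\section{Constraints in terms of lower bounds}\label{sec4}

As in \cite{BHR}, we compare signals which require different stopping indices but produce similar residuals. Total variation bounds alone are not enough here, because under the zero signal the probability of continuing may be exponentially small.

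Let $\tau$ satisfy $\OI(K,\psi)$. Set $\eta:=10^{-5}$, define $C_0$ by $\log(\eta C_0/e)=10^4$ and take $\rho:=C_0\psi_0$. No attempt is made to optimise these numbers. For $m>m_\rho$, put
\[
\Lambda_m:=\log(\eta V_m/\psi_0)=L_m+10^4.
\]
Let $\PP_0$ be the law under $\mu=0$. Let $Q_{j,h}$ be the law when the only nonzero coefficient is $\theta_j=\sqrt{hu}$, where $u$ is uniform on $[1,2]$ and independent of $(\xi,\eps)$.

\subsection{Constraints on every selection rule}

For every signal and $t>0$,
\[
\E\exp\Big(-\frac t{V_m}\sum_{i\le m}\sigma_i^2X_i^2\Big)\le\prod_{i\le m}\Big(1+\frac{2t\sigma_i^2}{V_m}\Big)^{-1/2}\le(2t)^{-1/2}.
\]
Markov's inequality with $t=1/(2\eta)$ and $\sqrt{e\eta}\le0.01$ give
\begin{equation}\label{small}
\PP\Big\{\sum_{i\le m}\sigma_i^2X_i^2<\eta V_m\Big\}\le0.01,\qquad\PP\{S_m<\eta V_m\}\le0.01.
\end{equation}

\begin{lem}\label{basic}
For $m>m_\rho$, $1\le j\le D$ and $h>0$,
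\begin{align}
\PP_0\{\tau\ge m,\ S_m\ge\eta V_m\}&\le e^{-\Lambda_m},\label{null}\\
Q_{j,h}\{\tau<j\}&\le1/(a_jh),\label{miss}\\
Q_{j,h}\{\tau\ge m\}&\le0.01+(h+1)/\Lambda_m,\label{KL}\\
Q_{m,h}\{\tau\ge m\}&\le0.02+2K\sigma_m^2h/(\eta V_m).\label{cheap}
\end{align}
Moreover, $V_j\le\psi_j$ and $\Lambda_ma_m\le8$.
\end{lem}

\begin{proof}
On $\{\tau\ge m\}$ the loss is at least $S_m$. Its mean is at most $\psi_0$ under $\PP_0$, and at most $\psi_0+2K\sigma_m^2h$ under $Q_{m,h}$. With \eqref{small}, this proves \eqref{null} and \eqref{cheap}. Under $Q_{j,h}$, the mean loss is at most $\psi_j$ and the loss on $\{\tau<j\}$ is at least $\sigma_j^2h$. This proves \eqref{miss}.

For \eqref{KL}, consider $E:=\{\tau\ge m,\ \sum_{i\le m}\sigma_i^2X_i^2\ge\eta V_m\}$. The Kullback--Leibler divergence between the laws of $(\xi,X)$ under $Q_{j,h}$ and $\PP_0$ is at most $h$. Data processing and \eqref{null} give $Q_{j,h}(E)\Lambda_m\le h+\log2$. Now apply \eqref{small}.

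Letting $h\to\infty$ in $\psi_j\ge\E_{Q_{j,h}}(S_j\one\{\tau\ge j\})$ and using \eqref{miss} shows $\psi_j\ge V_j$. Finally, adding \eqref{miss} and \eqref{KL} with $j=m$ and $h=\Lambda_m/4$ gives $1\le4/(\Lambda_ma_m)+1/2$.
\end{proof}

This bounds the first two entries of \eqref{Gamma} and proves Theorem \ref{thmB}(ii) for $k=\infty$.

\subsection{Shifts of the residuals}

From now on, $\tau$ is a $k$-residual rule with $k<\infty$. Fix $m\ge1$. There is a measurable $\{0,1\}$-valued function $\varphi$ with
\[
\one\{\tau\ge m\}=\varphi\Big(\xi,X_1,\dots,X_{m-1},\sum_{i\ge m}W_iX_i^2\Big).
\]
With $Z:=\sum_{i\ge m}W_i\eps_i^2$ and $u$ as above, define
\[
q(z):=\E\,\varphi(\xi,\eps_1,\dots,\eps_{m-1},Z+uz),\qquad z\in\R^k.
\]
This is the probability of taking step $m$ when the residuals of pure noise are shifted by $uz$. A single large coefficient acts like such a shift.

\begin{lem}\label{shift}
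For every $k$-residual rule, $j\ge m$ and $h>0$, we have $|Q_{j,h}\{\tau\ge m\}-q(hW_j)|\le4/\sqrt h$.
\end{lem}

The proof, in Appendix \ref{app2}, does not use \eqref{OI}. Now let $m_\rho<m\le n$. By Lemma \ref{basic}, $100/a_n\ge12.5\Lambda_n\ge10^5$. Hence \eqref{miss} and Lemma \ref{shift} imply
\begin{equation}\label{detect}
q(hW_n)\ge0.97\qquad\text{for all }h\ge100/a_n.
\end{equation}
To show that small shifts cannot have this effect, we use a property of projections of the cube. It is also proved in Appendix \ref{app2}.

\begin{lem}\label{cube}
Let $U$ be uniform on $[-1/2,1/2]^I$ for a finite set $I$, and let $x\ge1$. Let $P$ be an orthogonal projection in $\R^I$ with range $\mathcal E$, such that $\dim\mathcal E\le x$ and $\max_iP_{ii}\le1/(100x)$. For measurable $F:\mathcal E\to[0,1]$ and $y\in\mathcal E$ with $\|y\|^2\le x$,
\[
\E F(PU+y)\ge1/2\quad\Longrightarrow\quad\E F(PU)\ge e^{-33x}.
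\]
\end{lem}

Put $x:=\Lambda_m/66$. Let the random set $N$ contain each index of $I:=\{m+1,\dots,D\}$ independently with probability $1/5$. Suppose that numbers $\omega_i\in\{0\}\cup\{1,1/2,1/3,\dots\}$, $i\in I$, are chosen as functions of $N$, with $\omega_i=0$ for $i\notin N$. Let $\Omega$ be the matrix with columns $\omega_iW_i$, and $P$ the orthogonal projection onto its row space. We call $z\in\R^k$ \emph{hidden} if
\[
\max_iP_{ii}\le\frac1{100x}\qquad\text{and}\qquad z=\Omega y\ \text{ for some $y$ with }\|Py\|^2\le x/4.
\]
For fixed $z$, this is an event determined by $N$.

\begin{prp}\label{hidden}
If $m>m_\rho$, $x\ge k$ and $q(z)\ge0.97$, then $\PP\{z\text{ is hidden}\}\le1/10$.
\end{prp}

\begin{proof}
The $\chi_1^2$ density exceeds $1/5$ on $(0,1]$. We can thus realise the pairs $(\one\{i\in N\},\eps_i^2)$, $i\in I$, independently and so that $\eps_i^2$ is uniform on $[0,1]$ given $i\in N$.

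If $\omega_i>0$, divide $[0,1]$ into intervals of length $\omega_i$ and write $\eps_i^2=c_i+\omega_iU_i$, where $c_i$ is the midpoint of the interval containing $\eps_i^2$. If $\omega_i=0$, put $c_i:=\eps_i^2$ and draw $U_i$ independently and uniformly from $[-1/2,1/2]$. Then $U$ is uniform on the cube and independent of $\mathcal H:=\sigma(\xi,\eps_1,\dots,\eps_m,N,(c_i))$. Moreover, $Z=Z'+\Omega PU$ with $Z'$ measurable with respect to $\mathcal H$. Define
\[
\Phi(z'):=\E\big(\varphi(\xi,\eps_1,\dots,\eps_{m-1},Z+z')\one\{S_m\ge\eta V_m\}\,\big|\,\mathcal H\big)
\]
by integrating out $U$. By \eqref{null}, $\E\Phi(0)\le e^{-66x}$. Hence $\Phi(0)<e^{-33x}$ with probability at least $0.99$. If this holds and $z$ is hidden, then Lemma \ref{cube}, applied conditionally on $\mathcal H$ with the shifts $sPy$, gives $\Phi(sz)<1/2$ for all $s\in[1,2]$. Together with \eqref{small},
\[
0.97\le q(z)\le0.01+\E\int_1^2\Phi(sz)\,ds\le1.02-\tfrac12\PP\{z\text{ is hidden}\}.\qedhere
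\]
\end{proof}

\subsection{Optimality of the critical values}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Fix $m_\rho<m\le n$ and put $z_0:=100w_n/a_n=100\psi_n/g_n$. By \eqref{detect}, $q(z)<0.97$ implies $z<z_0$. We claim that each of
\[
z_1:=\frac{\bar w_m\Lambda_m}4,\qquad z_2:=\frac{\eta V_m}{4Kg_m},\qquad z_3:=\frac{v_m\sqrt x}6
\]
is smaller than $z_0$. Since $L_m\le\Lambda_m$, this gives $g_n\kappa_m\le C\psi_n$. The theorem follows, because $\rho+V_n\le(C_0+1)\psi_n$ for all $n$.

For $z_1$, take $j\ge m$ with $w_j=\bar w_m$ and $h=\Lambda_m/4$. Lemma \ref{shift} and \eqref{KL} yield $q(z_1)\le0.27+0.08$.

For $z_2$, put $h:=\eta V_m/(4K\sigma_m^2)$, so that $z_2=hw_m$. If $h\le\Lambda_m/4$, then $z_2\le z_1$. Otherwise, Lemma \ref{shift} and \eqref{cheap} yield $q(z_2)\le0.52+0.08$.

If $v_m^2\le100\Lambda_m\bar w_m^2$, then $z_3\le z_1$. Otherwise, choose $\omega_i=\one\{i\in N\}$. The variable $\Sigma:=\sum_{i\in N}w_i^2$ has mean at least $0.19v_m^2$ and variance at most $\bar w_m^2v_m^2\le10^{-6}v_m^4$. By Chebyshev's inequality, $\Sigma\ge v_m^2/9$ with probability at least $1/2$. On this event,
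\[
P_{ii}\le\frac{\bar w_m^2}\Sigma\le\frac9{100\Lambda_m}\le\frac1{100x},\qquad\min\{\|y\|^2:\Omega y=z_3\}=\frac{z_3^2}\Sigma\le\frac x4,
\]
so $z_3$ is hidden. Proposition \ref{hidden} gives $q(z_3)<0.97$.
\end{proof}

\subsection{The limits of $k$ residuals}

The numbers $P_{ii}$ are the leverage scores of the vectors $\omega_iW_i$:
\begin{equation}\label{lev}
P_{ii}=\sup_{\zeta\in\R^k}\frac{\langle\zeta,\omega_iW_i\rangle^2}{\sum_j\langle\zeta,\omega_jW_j\rangle^2},\qquad 0/0:=0.
\end{equation}
They are a familiar tool in lower bounds for linear sketches; see, for example, \cite{ACS}. We use the following result of Cohen et al.\ \cite[Theorem 2]{CLM}. \emph{For finitely many vectors $W_i\in\R^k$ and numbers $b_i>0$, there are $\tilde\omega_i\in[0,1]$ such that the leverage scores of the vectors $\tilde\omega_iW_i$ are at most $b_i$ and $\sum_{i:\,\tilde\omega_i\ne1}b_i\le k$.}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
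By Lemma \ref{basic}, it remains to show that
\begin{equation}\label{goal}
\Lambda_m\sum_{i\ge m}a_i^2\le Ck\qquad\text{for }m>m_\rho.
\end{equation}
The term $i=m$ contributes at most $64/\Lambda_m\le1$.

Suppose first that $x=\Lambda_m/66\ge k$. For $i>m$, put $h_i:=100/a_i\ge5x$ and $b_i:=x/(16h_i^2)$. For each realisation of $N$, apply the quoted theorem to $(W_i)_{i\in N}$. Set $\omega_i:=1/\lceil1/\tilde\omega_i\rceil$ if $i\in N$ and $\tilde\omega_i>0$, and $\omega_i:=0$ otherwise. On $N$, we have $\tilde\omega_i/2\le\omega_i\le\tilde\omega_i$, and $\omega_i=1$ exactly when $\tilde\omega_i=1$. By \eqref{lev},
\[
P_{ii}\le4b_i=\frac x{4h_i^2}\le\frac1{100x}.
\]
If $\omega_n=1$, then $h_nW_n=\Omega(h_ne_n)$ for the $n$-th unit vector $e_n$, and $\|P(h_ne_n)\|^2=h_n^2P_{nn}\le x/4$. Thus $h_nW_n$ is hidden. By \eqref{detect} and Proposition \ref{hidden}, $\PP\{\omega_n=1\}\le1/10$ for every $n>m$. Since $\PP\{n\in N\}=1/5$,
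\[
\frac1{10}\sum_{n>m}b_n\le\E\sum_{n\in N:\,\omega_n\ne1}b_n\le k.
\]
As $b_n$ is an absolute multiple of $\Lambda_ma_n^2$, this proves \eqref{goal} in this case.

If $\Lambda_m<66k$, let $m'$ be the first index after $m$ with $\Lambda_{m'}\ge66k$, or $D+1$ if there is none. By the first case and the monotonicity of $\Lambda$, the indices $i\ge m'$ contribute at most $Ck$ to \eqref{goal}. For $m<i<m'$, Lemma \ref{basic} gives $\Lambda_ma_i\le8$ and $a_i\le\sigma_i^2/V_i\le\Lambda_i-\Lambda_{i-1}$. These indices contribute at most $8\Lambda_{m'-1}\le528k$.
\end{proof}

\section{Discussion}\label{sec5}

\subsection{Choosing the smoothing parameter $\alpha$}

Assume \eqref{PSD} and write $\nu:=2\alpha p$. Then
\[
w_m\sim m^{-\nu},\qquad g_m\sim\delta^2m^{2p+\nu},\qquad V_m\sim\delta^2m^{2p+1}.
\]
For $\nu\le1$, the implied constants depend only on $p$ and $C_A$.

\begin{proof}[Proof of Corollary \ref{corA}]
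Write $t=t_D$ and $G(m):=m^{-1}\sum_{i=m}^D(m/i)^{2\nu}$, so that $v_m^2\sim m^{1-2\nu}G(m)$. For $\nu\le1$, $t$ is the first index with $G(t)\le t$. For $l\le m$,
\begin{equation}\label{G}
G(m)\le1+\int_1^{D/m}s^{-2\nu}\,ds\le1+G(l).
\end{equation}

(i) For $\nu>1$, the rule is $\tau=D$ and the claim is immediate. Let $\nu\le1$ and $t<m\le n$. Then $G(m)\le2t$ and $L_m\lesssim1+\log(m/t)\le m/t$. Each term of \eqref{kappa} is therefore $\lesssim m^{1-\nu}\le n^{1-\nu}$. This gives $\psi_n^*\lesssim V_t+V_n$, and Theorem \ref{thmA}(i) applies.

(ii) Constants may now depend on $K$ and $\alpha$. Apply Theorem \ref{thmA}(ii) with $\psi_n=KV_n+\Delta$ and $\rho=C_0\Delta$. If $m_\rho=D$, then $\rho\ge V_t$ and we are done. Otherwise, put $m:=m_\rho+1$. For $n\ge m$, we have $\psi_n\le(K+1)V_n$, whence
\begin{equation}\label{kn}
\kappa_m\lesssim n^{1-\nu}.
\end{equation}
Next, $\rho\gtrsim V_m$. For $m\ge2$ this follows from $\rho\ge V_{m-1}$, and for $m=1$ from $L_1\lesssim\kappa_1\lesssim1$. It remains to show $m\gtrsim t$.

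If $\nu\le1$, then \eqref{kn} with $n=m$ gives $G(m)\lesssim m$. For $m<t$, \eqref{G} implies $t-1<G(t-1)\le1+G(m)\lesssim m$. If $\nu>1$, then \eqref{kn} with $n=D$ gives $m^{1-\nu}\lesssim\kappa_m\lesssim D^{1-\nu}$, that is, $m\gtrsim D$.
\end{proof}

The improvement over \eqref{old} needs no more accurate knowledge of $\sum_i\lambda_i^{2\alpha}$ than \eqref{oldkappa}. Indeed, for $\nu\le1$,
\[
s_D^2\lesssim\sum_{i<t_D}i^{-2\nu}+v_{t_D}^2\lesssim t_D^{2-2\nu}.
\]
By Remark \ref{larger}, the bound of Corollary \ref{corA}(i) therefore also holds for the first $m\ge t_D$ with $m=D$ or
\[
R^2_{m,\alpha}\le\kappa-\delta^2\sum_{i\le m}\lambda_i^{2\alpha}+C'\delta^2(m+1)^{1-2\alpha p}.
\]
Here $\kappa$ is any value satisfying \eqref{oldkappa}, and both $C'$ and the constant in the bound depend only on $p$, $C_A$ and $C_\kappa$. At $\alpha p=1/2$, the subtracted term is of order $\delta^2\log m$. Its absence from the definition of $\tau_\alpha$ causes the logarithmic loss found in \cite{S}.

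For $1/4<\alpha p\le1/2$, we obtain in particular the minimax rate $\delta^{4\beta/(2\beta+2p+1)}$, as $\delta\to0$, on every ellipsoid $H^\beta(r,D):=\{\mu:\sum_ii^{2\beta}\mu_i^2\le r^2\}$. For larger $\alpha$, even adaptation to two ellipsoids is impossible.

\begin{prp}[Oversmoothing for all stopping times]
Assume \eqref{PSD} with $\alpha p>1/2$. Let $r>0$, $0<\beta_-<\beta_+$, $t_\pm:=\delta^{-2/(2\beta_\pm+2p+1)}$ and $D=D(\delta)\ge t_-$. No family of $1$-residual rules with weights $\lambda_i^{2\alpha}$ has maximal risk $O(t_\pm^{-2\beta_\pm})$ over $H^{\beta_\pm}(r,D)$ for both signs as $\delta\to0$.
\end{prp}

\begin{proof}
Put $s_\pm:=2\beta_\pm+2p$, $m:=\lceil t_+\log(1/\delta)\rceil$ and $n:=\lceil m^{(s_++\nu)/(s_-+\nu)}\rceil\ge m$. Since $(s+\nu)/(s+1)$ is strictly decreasing in $s$, we have $n=o(t_-)$. Let $h:=cm^{-2\beta_+}/\sigma_m^2$ and $h':=hw_m/w_n$. Then $h'\ge h\to\infty$ and $\sigma_n^2h'\sim cn^{-2\beta_-}$. For a small constant $c>0$, the signals under $Q_{m,h}$ lie in $H^{\beta_+}(r,D)$ and those under $Q_{n,h'}$ lie in $H^{\beta_-}(r,D)$.

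If the maximal risk over the first ellipsoid is $O(t_+^{-2\beta_+})=o(V_m)$, then \eqref{small} gives $Q_{m,h}\{\tau\ge m\}\le0.01+o(1)$. Since $hw_m=h'w_n$, Lemma \ref{shift} transfers this bound to $Q_{n,h'}$. The mean loss under $Q_{n,h'}$ is then at least of order $n^{-2\beta_-}$, which is not $O(t_-^{-2\beta_-})$.
\end{proof}

\subsection{Choosing the smoother for a general spectrum}

\begin{proof}[Proof of Corollary \ref{corB}]
For the penalty $\psi_n=V_{\max(n,1)}$, we have $a_i=1/d_i$. Theorem \ref{thmB} and the homogeneity of $\Gamma_k$ give
\begin{equation}\label{sand}
K_k(D)\le C\max\{1,\Gamma_k(\psi,V_1)\},\qquad\Gamma_k(\psi,C_0KV_1)\le CK\quad\text{for }K>K_k(D).
\end{equation}

(i) Since $d_{i+1}\le d_i+1$, we have $\sum_{i=m}^\infty d_i^{-2}\ge1/d_m$. Hence \eqref{crit} bounds all entries of $\Gamma_k(\psi,V_1)$ uniformly in $D$. Conversely, suppose that $K>\sup_DK_k(D)$ and put $\rho=C_0KV_1$. As $V_m\to\infty$, all large $m$ satisfy $V_m>\rho$ and $L_m\ge\ell_m/2$. Letting $D\to\infty$ in \eqref{sand} gives $\ell_m\sum_{i\ge m}d_i^{-2}\le CkK^2$ for these $m$. This implies \eqref{crit}.

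(ii) From $\gamma i^{\gamma-1}(i-j)\le i^\gamma-j^\gamma\le i^{\gamma-1}(i-j)$ for $j\le i$, we get $d_i\sim i^{1-\gamma}$ and $\ell_m\sim m^\gamma$. Thus $\ell_m/d_m\lesssim1+D^{2\gamma-1}$. The quantity $\ell_m\sum_{i=m}^Dd_i^{-2}$ is $\lesssim m^{3\gamma-1}\le1$ for $\gamma\le1/3$, and $\lesssim\sum_{i\le D}i^{3\gamma-2}\lesssim D^{3\gamma-1}$ otherwise. This proves the upper bound.

The claimed order is at most $3D$ and $K_k(D)\ge1$. For the lower bound, we may therefore assume that $D$ is large and $K_k(D)\le D$. Take $K=2K_k(D)$ and $m=\lceil D/2\rceil$ in the second inequality of \eqref{sand}. Then $m>m_\rho$, $L_m\sim D^\gamma$, $d_m\sim D^{1-\gamma}$ and $\sum_{i=m}^Dd_i^{-2}\sim D^{2\gamma-1}$, which gives the claim.
\end{proof}

Whenever \eqref{crit} holds, the construction in Section \ref{sec3} uses the single smoother $w_i=1/d_i$ and a constant critical value for $T_m$. This covers, for example, all spectra with $\inf_i\lambda_{2i}/\lambda_i>0$, for which $d_i\sim i$ and $\ell_m\lesssim\log(em)$. Under \eqref{PSD}, these weights correspond to the previously excluded endpoint $\alpha p=1/2$. For $\lambda_i=\exp(-i^\gamma)$, they are of order $(\log(1/\lambda_i))^{-(1-\gamma)/\gamma}$, so the appropriate smoother is logarithmic in the operator.

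The lower bounds concern weights fixed in advance and rules which return the last estimator computed. They do not apply to two-step procedures such as the one in \cite{BHR}, which may return an earlier estimator. The numerical cost of applying a smoother is not part of our analysis.

\section{Appendix}

\subsection{Proof appendix for the upper bounds}\label{app1}

\begin{proof}[Proof of Lemma \ref{dev}]
For $t<1/2$,
\[
\log\E e^{t(X_i^2-1)}=-t-\tfrac12\log(1-2t)+\frac{t\theta_i^2}{1-2t}.
\]
Consequently,
\[
\log\E e^{t(X_i^2-1-2\theta_i^2)}\le2t^2\quad(0\le t\le\tfrac14),\qquad\log\E e^{t(\theta_i^2/2-X_i^2+1)}\le t^2\quad(0\le t\le\tfrac12).
\]
The choice $t=\min(\sqrt{2x}/v,1/(4\bar b))$ satisfies $2tv^2+4x/t\le6v\sqrt x+16\bar bx$. Chernoff's bound gives \eqref{up}.

For \eqref{down}, put $M:=\max_{m\le j\le D+1}\sum_{i\ge j}b_i(\theta_i^2/2-X_i^2+1)$ and $t:=1/(2v)$, so that $tb_i\le1/2$. As $j$ decreases,
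\[
\exp\Big(\sum_{i\ge j}\big[tb_i(\theta_i^2/2-X_i^2+1)-t^2b_i^2\big]\Big)
\]
is a nonnegative supermartingale starting at one. The maximal inequality gives $\PP\{M>y\}\le\exp(1/4-y/(2v))$. Hence $\E M\le v/2+2v$.
\end{proof}

\subsection{Proof appendix for the lower bounds}\label{app2}

\begin{proof}[Proof of Lemma \ref{shift}]
Under $Q_{j,h}$, we have $X_i=\eps_i$ for $i<m$ and
\[
\sum_{i\ge m}W_iX_i^2=Z+(u+2c\sqrt u)\,hW_j,\qquad c:=\eps_j/\sqrt h.
\]
Condition on $(\xi,\eps)$ and suppose that $|c|<1/4$. On $[1,2]$, the map $s\mapsto s+2c\sqrt s$ is increasing with derivative at most $1+|c|$. Its image covers $[1,2]$ except for a set of length at most $3|c|$. The densities of $u+2c\sqrt u$ and $u$ therefore overlap in mass at least $(1-3|c|)/(1+|c|)\ge1-4|c|$. So their total variation distance is at most $4|c|$, which is trivially true for $|c|\ge1/4$ as well. Taking expectations proves the claim.
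\end{proof}

\begin{proof}[Proof of Lemma \ref{cube}]
We may assume $r:=\dim\mathcal E\ge1$. A density of $PU$ on $\mathcal E$ is given by the volume $f(z)$ of the section of the cube by $z+\mathcal E^\perp$. It is log-concave by the Brunn--Minkowski inequality. Ball's theorem \cite{B}, see also \cite[Theorem 1.1]{LPP}, states that sections of the unit cube of codimension $r$ have volume at most $2^{r/2}$. Thus $f\le2^{r/2}$.

Since $\E\|PU\|^2=r/12$, we have $\PP\{\|PU\|>0.6\sqrt x\}\le1/4$. For $\mathcal B:=\{z\in\mathcal E:\|z\|\le1.6\sqrt x\}$, the assumption on $F$ yields
\begin{equation}\label{vol}
\tfrac14\le\E(F\one_{\mathcal B})(PU+y)\le2^{r/2}\int_{\mathcal B}F(z)\,dz.
\end{equation}

We bound $f$ from below on $\mathcal B$ by tilting, in the spirit of the volume estimates in \cite{BR}. For $z\in\mathcal B$, we have $|z_i|=|\langle z,Pe_i\rangle|\le\|z\|\sqrt{P_{ii}}\le0.16<1/6$. Let $U'$ have independent coordinates with densities $s\mapsto1+12z_is$ on $[-1/2,1/2]$. Then $\E U'=z$ and $\operatorname{Var}U_i'\le1/12$. The $\chi^2$ divergence of the law of $U_i'$ from the uniform law is $12z_i^2$.

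Let $f'$ be the density of $PU'$. By data processing, $\int f'\log(f'/f)\le12\|z\|^2$. The Gaussian maximum entropy bound gives $-\int f'\log f'\le\frac r2\log(2\pi e/12)$. Since $\E PU'=z$, Jensen's inequality implies
\[
\log f(z)\ge\int f'\log f\ge-\frac r2\log\frac{\pi e}6-12\|z\|^2.
\]
Combining this with \eqref{vol}, $r\le x$ and $x\ge1$, we conclude that
\[
\E F(PU)\ge\tfrac14(\pi e/3)^{-r/2}e^{-30.72x}\ge e^{-33x}.\qedhere
\]
\end{proof}

\end{document}
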